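# Poisson Fano threefolds and the components of their spaces of Poisson structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which smooth Fano threefolds carry a nonzero holomorphic Poisson structure. Of the 105 deformation families, 84 consist of Poisson varieties, 19 contain none, and each of the remaining two contains exactly one. We also find all irreducible components of the space of Poisson structures on every primitive Fano threefold of Picard number at least two. The main tool is a description of the Poisson structures on arbitrary $\mathbb P^1$-bundles over the plane.

**Contents.** 1. Introduction. 2. Poisson structures on threefolds. 3. Poisson structures on $\mathbb P^1$-bundles. 4. Primitive Fano threefolds. 5. Imprimitive Fano threefolds.

## 1. Introduction

Let $X$ be a smooth complex projective threefold. Since $\bigwedge^2T_X\cong\Omega^1_X(-K_X)$, a *Poisson structure* on $X$ is the same as a nonzero twisted form $\omega\in H^0(X,\Omega^1_X(-K_X))$ with $\omega\wedge d\omega=0$. Divisorial zeros are allowed. Up to scalars, these forms make up a projective variety
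$$\operatorname{Pois}(X)\subset\mathbb PH^0(X,\Omega^1_X(-K_X)).$$
The classification problem asks when this variety is nonempty and what its irreducible components are [Pym, §1.2].

Poisson surfaces were classified by Bartocci and Macrì [BM]. Polishchuk [Pol] developed the basic theory for blow-ups and conic bundles. Building on the work of Cerveau and Lins Neto [CLN] on $\mathbb P^3$, Loray, Pereira and Touzet [LPT13] solved the problem for Fano threefolds of Picard number one.

Much less is known for the other 88 families. Belmans, Fatighenti and Tanturri [BFT] computed spaces of bivector fields, excluded the families 2-2, 2-4, 2-6, 2-7, 3-1 and 3-3, and recorded the classification as an open problem. For the flag threefold, Kuster [Kus] found that the structures without divisorial zeros form three components.

We number the families as in [MM] and [IP, §12], with 4-13 the family of the erratum to [MM]. Our first result settles the existence question.

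**Theorem 1.1.** *Let $X$ be a smooth Fano threefold of Picard number at least two.*

1. *If $X$ is in family 2-2, 2-4, 2-6, 2-7, 2-9, 2-12, 2-13, 2-17, 3-1 or 3-3, then $X$ has no Poisson structure.*
2. *Exactly one member of family 2-21 has a Poisson structure. It is the blow-up of the $\mathrm{PGL}_2$-invariant quadric in $\mathbb P(\operatorname{Sym}^4\mathbb C^2)$ along the rational normal quartic.*
3. *Every member of every other family has a Poisson structure.*

In Picard number one, the Poisson threefolds are those of index at least two and the Mukai–Umemura threefold [LPT13, Theorem 9.1]. This gives the count in the abstract.

A Fano threefold is *primitive* if it is not the blow-up of a Fano threefold along a smooth curve. Every Poisson structure on a Fano threefold comes from a primitive one by blowing up curves of zeros (Lemma 2.1). There are thirteen primitive families of Picard number at least two [MM].

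**Theorem 1.2.** *For a primitive Fano threefold $X$ of Picard number at least two, the irreducible components of $\operatorname{Pois}(X)$ are as follows.*

| Family | Number | Dimensions |
|---|---|---|
| 2-2, 2-6, 3-1 | 0 | |
| 2-8 | 1 | 2 |
| 2-18 | 1 | 3 |
| 2-24, the member $\sum y_ix_i^2=0$ | 2 | 0, 4 |
| 2-24, all other members | 1 | 4 |
| 2-32, the flag threefold | 5 | 6, 7, 7, 9, 12 |
| 2-34, $\mathbb P^1\times\mathbb P^2$ | 9 | 9, 10, 10, 10, 10, 11, 11, 11, 13 |
| 2-35, $\mathbb P(\mathcal O\oplus\mathcal O(1))$ | 11 | 10, 11, 11, 11, 11, 12, 12, 13, 14, 14, 16 |
| 2-36, $\mathbb P(\mathcal O\oplus\mathcal O(2))$ | 9 | 13, 14, 14, 14, 15, 17, 17, 21, 23 |
| 3-2 | 1 | 1 |
| 3-27, $(\mathbb P^1)^3$ | 8 | 8, 8, 8, 8, 9, 9, 9, 12 |
| 3-31, $\mathbb P(\mathcal O\oplus\mathcal O(1,1))$ | 10 | 9, 10, 10, 10, 11, 11, 11, 12, 14, 15 |

Each component is described explicitly in Section 4. For the flag threefold, those of dimensions 6, 9 and 12 are the ones found in [Kus]. We do not list the components for imprimitive threefolds.

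Most of the work concerns $\mathbb P^1$-bundles, where the Fano hypothesis is not needed. An *integrating factor* of $\omega$ is a nonzero $s\in H^0(X,-K_X)$ such that $\omega/s$ is closed.

**Theorem 1.3.** *Let $X\to\mathbb P^2$ be a $\mathbb P^1$-bundle, and let $\omega$ be a Poisson structure on $X$ that induces a nonzero bivector on $\mathbb P^2$. Then $\omega$ has an integrating factor, or it is of one of the following types.*

1. Linear pullback. *We have $X\cong\mathbb P(\mathcal O\oplus\mathcal O(k))$, and $\omega$ is pulled back from the Hirzebruch surface $\mathbb F_k$ by a bundle map over a linear projection $\mathbb P^2\dashrightarrow\mathbb P^1$.*
2. Fermat type. *$X$ is the hypersurface $\sum_{i=1}^3x_i^{n_i}u_i=0$ in a split $\mathbb P^2$-bundle, where the $x_i$ are coordinates on the base and all $n_i\ge2$. The form $\omega$ has first integral $x_1^{n_1}u_1/x_2^{n_2}u_2$.*
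3. Padé type. *There are coordinates $x,y,t$, an odd $\nu>0$ and an $n\ge2$ such that $X$ is the bundle of lines in the sheaf of pairs*
$$\{(U,W)\in\mathcal O(\nu)\oplus\mathcal O:\ U\equiv q^{\nu/2}W \bmod t^n\},\qquad q=x^2+ty.$$
*The form $\omega$ has first integral $U^2/q^\nu W^2$.*

*In the last two cases $\omega$ has no divisorial zeros.*

Section 2 collects general facts. In Section 3 we prove Theorem 1.3 and its counterpart over $\mathbb P^1\times\mathbb P^1$. Theorem 1.2 is proved in Section 4, and Theorem 1.1 in Section 5.

## 2. Poisson structures on threefolds

All threefolds below are smooth, projective and rationally connected.

### 2.1. Blow-ups and conic bundles

The next two lemmas are essentially in [Pol].

**Lemma 2.1.** *If $X$ is the blow-up of $Y$ along a smooth curve $C$, then $\operatorname{Pois}(X)$ is the set of $\omega\in\operatorname{Pois}(Y)$ that vanish at every point of $C$.*

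*Proof.* Bivectors descend to $Y$ by Hartogs' theorem. Locally let $C=\{x=y=0\}$ and $\omega=a\,dx+b\,dy+c\,dz$. In the chart $y=x\tau$ the pullback is $(a+\tau b)dx+xb\,d\tau+c\,dz$. It defines a section of $\Omega^1_X(-K_X)$ exactly when it is divisible by $x$, that is, when $a,b,c$ vanish on $C$. ∎

Let $f\colon X\to S$ be a conic bundle with discriminant $\Delta$. The bivector corresponding to $\omega$ pushes forward to a section $\sigma\in H^0(S,-K_S)$. For a class $M$ on $S$, put
$$\operatorname{Vert}(M)=\{[g\,f^*\xi]:\ \xi\in H^0(\Omega^1_S(M)),\ g\in H^0(-K_X-f^*M)\}.$$
If nonempty, this is a closed irreducible subset of $\operatorname{Pois}(X)$.

**Lemma 2.2.** *The section $\sigma$ vanishes on $\Delta$. If $\sigma=0$, then $\omega=g\,f^*\xi$, where $g$ is holomorphic and $\xi$ has isolated zeros.*

*Proof.* At a singular point of a fiber we have $\bigwedge^2df=0$, which gives the first claim. If $\sigma=0$, then generically $\omega=a\,dx+b\,dy$ in coordinates of $S$. Integrability says that $a/b$ is constant on the fibers, so the foliation is pulled back from $S$. As $f$ is flat and is smooth outside codimension two, $f^*\xi$ has no divisorial zeros. Hence $g$ is holomorphic. ∎

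The twist $M$ of such a $\xi$ is $jh$ with $j\ge2$ on $\mathbb P^2$, where $h$ is the class of a line. On $\mathbb P^1\times\mathbb P^1$ it is $(2,0)$, $(0,2)$, or at least $(2,2)$.

### 2.2. Logarithmic families

Let $L_1,\dots,L_r$ be nonzero effective classes with sum $-K_X$. We write $\operatorname{Log}(L_1,\dots,L_r)$ for the closure of the set of nonzero forms
$$f_1\cdots f_r\sum_i\lambda_i\,d\log f_i,\qquad f_i\in H^0(L_i),\quad\sum_i\lambda_iL_i=0.$$
It is irreducible or empty. The equation $s\,d\omega=ds\wedge\omega$ is closed in $(s,\omega)$. Therefore every member of this family has an integrating factor of the form $f_1\cdots f_r$ with $f_i\in H^0(L_i)$.

The converse is a standard limit argument; compare [LPT13, §2.5].

**Lemma 2.3.** *A Poisson structure with an integrating factor belongs to a logarithmic family.*

*Proof.* Write $s=\prod f_i^{n_i}$ with $f_i$ distinct and irreducible, and put $G=\prod f_i^{n_i-1}$. Since $H^1(X,\mathbb C)=0$, we have $\omega/s=\sum\lambda_i\,d\log f_i+d(g/G)$ for a section $g$ of the same class as $G$. Thus $\omega$ is the limit as $\varepsilon\to0$ of
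$$f_1\cdots f_r\,(G+\varepsilon g)\Big(\sum\lambda_i\,d\log f_i+\varepsilon^{-1}d\log\frac{G+\varepsilon g}{G}\Big).\qquad∎$$

**Lemma 2.4.** *Let $\omega=s\sum\lambda_i\,d\log f_i$, where $s=\prod f_i$, the $f_i$ are distinct and irreducible, and the $\lambda_i$ are pairwise distinct. If $s$ is the only integrating factor up to scalars, then $\operatorname{Log}([f_1],\dots,[f_r])$ is the only logarithmic family containing $\omega$.*

*Proof.* Write $\omega$ as a limit of forms defining a logarithmic family. Pass to projective limits $f'_j$ of their factors and $(\lambda'_j)\neq0$ of their residue vectors. Then $\prod f'_j$ is an integrating factor, so it equals $s$ and is reduced. Hence $s\sum\lambda'_j\,d\log f'_j$ is nonzero and is proportional to $\omega$. Since the $\lambda_i$ are distinct, each $f'_j$ is one of the $f_i$. ∎

## 3. Poisson structures on $\mathbb P^1$-bundles

In this section $S$ is $\mathbb P^2$ or $\mathbb P^1\times\mathbb P^1$, the map $f\colon X\to S$ is a $\mathbb P^1$-bundle, and $\sigma\ne0$. Put $D=\operatorname{div}\sigma$. In a fiber coordinate $z$,
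$$\omega=\sigma\,(dz+\alpha_0+\alpha_1z+\alpha_2z^2),$$
where the $\alpha_i$ are local forms on $S$ with poles bounded by $D$. This is a flat projective connection. It induces a flat connection $\nabla$ on the $\mathfrak{sl}_2$-bundle $\operatorname{ad}=f_*T_{X/S}$, compatible with the bracket and the Killing form.

For a nonzero rational section $v$ of $\operatorname{ad}$, the form $\omega/\omega(v)$ is closed if and only if $\nabla v=0$. We call the connection *abelian* if such a $v$ exists. Since $\omega(v)=\sigma v$, the integrating factors correspond to the flat sections with poles bounded by $D$. In particular, if the monodromy is nontrivial, there is at most one integrating factor up to scalars.

### 3.1. Restriction to rational curves

**Lemma 3.1.** *A projective connection on $\mathbb P(\mathcal O\oplus\mathcal O(k))\to\mathbb P^1$, over a field of characteristic zero, is abelian if its polar divisor has degree at most two.*

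*Proof.* Bound the poles by a divisor $D_0$ of degree two, so that $\Omega^1(D_0)$ is trivial. If $k=0$, the form is $dz+p(z)\theta$ for a polynomial $p$ with constant coefficients, and $p(z)\partial_z$ is flat. (If $p=0$, take any constant vector field.)

If $k>0$, then $\alpha_2\in H^0(\mathcal O(-k))=0$. The operator $d+\alpha_1$ maps $H^0(\mathcal O(k))$ to $H^0(\Omega^1(D_0)\otimes\mathcal O(k))$, a space of the same dimension. A nonzero element $p$ of its kernel gives the flat section $p\,\partial_z$. Otherwise the operator is surjective. Then there is an invariant section $z=z_0$, and $(z-z_0)\partial_z$ is flat. ∎

**Lemma 3.2.** *Write $\mathbb C(S)=\mathbb C(x,y)$. There are no two orthogonal rational sections of $\operatorname{ad}$ whose norms are nonsquares $p_1\in\mathbb C(x)$ and $p_2\in\mathbb C(y)$.*

*Proof.* As trace-free matrices they would anticommute, so the quaternion algebra $(p_1,p_2)$ would split. But its residue along a zero or pole of $p_1$ of odd order is the nontrivial square class of $p_2$. ∎

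We first treat the quadric by comparing its two rulings. Two families of lines are also used to produce a closed form in [Kus, §5], by a different argument.

**Proposition 3.3.** *If $S=\mathbb P^1\times\mathbb P^1$, the connection is abelian.*

*Proof.* Let $\mathfrak a_1$ be the $\mathbb C(y)$-space of rational sections killed by $\nabla_x$, and define $\mathfrak a_2$ symmetrically. Both are nonzero by Lemma 3.1, and $\nabla_y$ preserves $\mathfrak a_1$. Their dimensions are $1$ or $3$, because a differential Galois group in $\mathrm{SO}_3$ that fixes a plane pointwise is trivial.

If $\dim\mathfrak a_1=3$, then $(\mathfrak a_1,\nabla_y)$ is isomorphic to the restriction of $\nabla$ to a general ruling $x=\text{const}$. It has a flat section by Lemma 3.1. The same holds for $\mathfrak a_2$.

So assume that $\mathfrak a_i$ is spanned by one section $a_i$. There are multivalued flat sections $s_1=\rho_1(y)a_1$ and $s_2=\rho_2(x)a_2$. It suffices to show that one $\rho_i$ is rational.

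- If $s_1,s_2$ are proportional or are not orthogonal, then $\rho_1/\rho_2$ or $\rho_1\rho_2$ is rational. Hence so is $\rho_1$.
- If they are independent and orthogonal, and one of them, say $s_2$, is isotropic, then $[s_1,s_2]=cs_2$ for a constant $c\ne0$. Hence $\rho_1$ is rational.
- If they are orthogonal and neither is isotropic, the norm of $a_i$ is a constant times $\rho_i^{-2}$. One of these norms is a square by Lemma 3.2. ∎

For the plane we need the following part of [LPT16, Theorem E]. *An irregular flat $\mathfrak{sl}_2$-connection on a projective manifold is, up to projective birational equivalence, either pulled back from a curve, or becomes diagonal or strictly upper triangular on a generically finite Galois cover.*

We also use standard facts on the slope $\kappa\in\frac12\mathbb Z_{\ge0}$ of an $\mathfrak{sl}_2$-connection at a singular point of a curve. It is multiplied by the ramification index under pullback. If $\kappa>0$, the least pole order among all lattices is $\lceil\kappa\rceil+1$.

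**Proposition 3.4.** *If $S=\mathbb P^2$ and the connection is not abelian, then it is birationally equivalent to the pullback of a connection on $\mathbb P^1$ by a linear projection.*

*Proof.* Suppose first that $D$ is reduced. Then flat sections have moderate growth, so the single-valued ones are rational [Del]. If $D$ consists of three concurrent lines, parallel transport along the lines through the vertex gives the required equivalence, which is rational for the same reason.

For any other reduced cubic, $\pi_1(\mathbb P^2\setminus D)$ is cyclic, or it is $\mathbb Z^2$ and $D$ is a triangle. An abelian subgroup of $\mathrm{PGL}_2$ fixes a nonzero vector of $\mathfrak{sl}_2$ unless it is a Klein four-group. In that case there are orthogonal flat sections of nonzero norm that transform like $\sqrt x$ and $\sqrt y$. Multiplying them by these functions contradicts Lemma 3.2.

Now let $\sigma=t^3$ or $\sigma=t^2x$. The fundamental group is cyclic, so the connection must be irregular. A strictly triangular connection is regular. Two cases remain.

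*The connection is diagonal on a cover.* The rational flat sections of $\operatorname{ad}$ on the cover form a non-isotropic line. So there is a flat section $v$ of nonzero norm on $\mathbb P^2\setminus D$, defined up to sign. It is not single-valued, so $\sigma=t^2x$, and $v$ is defined on the cover $r^2=x$ of the chart $t=1$.

The two nontrivial eigenlines of $[v,\cdot\,]$ are dual line bundles with flat connections on $\mathbb C^*_r\times\mathbb C_y$. Their connection forms are $\pm(d\Phi+\theta\,dr/r)$ with $\Phi\in\mathbb C[r^{\pm1},y]$. The covering involution exchanges them, so we may take $\Phi$ odd in $r$. Regularity along $x=0$ gives $\Phi=r\Psi(x,y)$ with $\Psi$ a polynomial. The slope along $t=0$ is $\deg\Psi+\frac12\le1$, so $\Psi$ is constant. Parallel transport along the lines $x=\text{const}$ is therefore rational, as required.

*The connection is pulled back from $(\mathbb P^1,\nabla_0)$.* We may assume that the pencil has irreducible general member, of degree $\delta$. The member over an irregular point $c$ of $\nabla_0$ is supported on $t=0$. So $c$ is unique, and its slope satisfies $\delta\kappa\le\operatorname{ord}_t\sigma-1$.

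Suppose $\delta\ge2$. Then $\kappa\le1$, so by Lemma 3.1 there is a second point $c'$ with nontrivial local monodromy. A component of the member over $c'$ that is not in $D$ has multiplicity divisible by the order of this monodromy. If $\sigma=t^3$, that member is therefore a proper power. If $\sigma=t^2x$, then $\delta=2$, and the member is a double line. In both cases the general member of the pencil is reducible, a contradiction. So $\delta=1$. ∎

### 3.2. Rigidity of lattices

Suppose the connection is birationally the pullback of $\nabla_0$ by $\varphi=(x:y)$. Let $m_c$ be the least projective pole order of $\nabla_0$ at $c$ among all lattices.

**Lemma 3.5.** *If the line $C=\varphi^{-1}(c)$ has multiplicity exactly $m_c\ge1$ in $D$, then the horizontal lift of $\partial_t$ has no pole along $f^{-1}(C)$. If $D$ is a union of fibers of $\varphi$ and this lift has no pole along any of them, then $\omega$ is a linear pullback.*

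*Proof.* Let $\xi$ be a coordinate at $c$, and lift $\nabla_0$ to a trace-free connection. Consider the homothety classes of lattices $\Lambda\subset\mathbb C((\xi))^2$ that are stable under $\xi^{m_c}\nabla_{0,\partial_\xi}$. Sums of stable lattices are stable, so these classes form a subtree of the Bruhat–Tits tree. The neighbors of $\Lambda$ in it correspond to the eigenlines of the induced operator on $\Lambda/\xi\Lambda$. This operator is not scalar, by minimality of $m_c$. So each vertex has at most two neighbors, and the subtree is countable.

Assume $x\neq0$ on $C$. The restriction of $X$ to a general line $t=\tau x$ defines a vertex of the subtree, given by a rational gauge matrix $g(\xi,\tau)$. Uncountably many $\tau$ give the same vertex as some $\tau_0$. Hence $g(\xi,\tau_0)^{-1}g(\xi,\tau)$ is projectively invertible at the generic point of $C$. At that point the bundle with its connection is thus a pullback, which proves the first claim.

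For the second, parallel transport from $\{t=0\}$ along the fibers of $\varphi$ is holomorphic and rational. Away from the vertex, it identifies $X$ and its connection with the pullback of their restrictions to $\{t=0\}$. The identification extends over the vertex by reflexivity, and $\sigma$ depends only on $x,y$. ∎

### 3.3. Zeros of the closed form

Fix a class $H$ of degree one on the fibers. Put $\mathcal U=f_*\mathcal O(H)$ and $H_A=H+f^*A$. We call a section of some $H_A$ a *linear form*. Two linear forms $u,w$ have a determinant $u\wedge w$, which is a section of a line bundle on $S$.

Assume the connection is abelian, and put $\eta=\omega/\omega(v)$. The norm of $v$ is constant. According as it is nonzero or zero, we have, after scaling,
$$\eta=d\log(u/w)-\beta\qquad\text{or}\qquad\eta=dg-\beta.$$

In the first, *multiplicative*, case, $u\in H^0(H_B)$ and $w\in H^0(H_A)$ are irreducible. The form $\beta$ is a closed rational form in homogeneous coordinates of $S$, whose residues satisfy $\sum\theta_C[C]=B-A$. In the second, *additive*, case, $g$ is a rational function of degree one on the fibers. After absorbing an exact form into $dg$, the form $\beta$ is logarithmic and $\sum\theta_C[C]=0$.

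The polar divisor $P$ of $\beta$ satisfies $P\le D$. In the multiplicative case this holds because $v$ has no zeros. In the additive case it holds because a residue produces monodromy.

Call $\beta$ *trivial* if it is logarithmic with integer residues in the multiplicative case, or zero in the additive case. Then $\omega$ has a rational first integral of degree one on the fibers.

If $\eta$ has no divisorial zeros, then $\omega/\eta$ is an integrating factor. Otherwise $\eta$ vanishes along $f^{-1}(C)$ for some irreducible curve $C$. Then $v$ has a pole along $C$, while $\beta$ is regular there. Restricting $\eta$ to $f^{-1}(C)$, we obtain
$$P+C\le D,\qquad C\not\subset P,\qquad\beta|_C\text{ is trivial}.\tag{3.1}$$

Suppose next that $\omega$ has a first integral $u/w$, with $u,w$ coprime linear forms of the same class. Each member of this pencil is $cu'$, with $c$ from $S$ and $u'$ irreducible. The form $w\,du-u\,dw$ has divisor of zeros $R=\prod c/c_{\rm red}$, the product being over all members. Thus, for some section $m$ from $S$,
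$$\omega=m\,(w\,du-u\,dw)/R,\qquad\sigma=m\,(u\wedge w)/R.\tag{3.2}$$
The factors $c$ are pairwise coprime and divide $u\wedge w$. So $\prod c_{\rm red}$ divides $\sigma$.

If at most two members are nonreduced, choose $u,w$ to include them. Then $d\log(u/w)$ has no divisorial zeros, and $\omega$ has an integrating factor. Otherwise we call the pencil *special*. It then has three members with nonreduced $c_i$, which we scale so that
$$c_1u_1+c_2u_2+c_3u_3=0.\tag{3.3}$$

**Proposition 3.6.** *If $S=\mathbb P^1\times\mathbb P^1$, then $\omega$ has an integrating factor or comes from a special pencil.*

*Proof.* By Proposition 3.3, it suffices to exclude (3.1) for nontrivial $\beta$. We may assume that $C$ meets a general ruling $x=\text{const}$. Then $\beta$ has at most one simple pole on that ruling. Its residue is an integer, and is zero in the additive case.

After subtracting a trivial form, $\beta$ is thus pulled back from the $x$-line. Being nontrivial, it has polar degree two there. By (3.1), $C$ is then a ruling that maps isomorphically to the $x$-line. So $\beta|_C$ is nontrivial, a contradiction. ∎

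*Proof of Theorem 1.3.* Suppose the connection is not abelian. By Proposition 3.4 it is birationally a pullback, and $\sum m_c\ge3$ by Lemma 3.1. The line $\varphi^{-1}(c)$ has multiplicity at least $m_c$ in the cubic $D$. So $D=\sum m_c\,\varphi^{-1}(c)$, and Lemma 3.5 gives type (1).

Suppose $\omega$ comes from a special pencil. Then $\sigma=x_1x_2x_3$ for three distinct lines, and $c_i=x_i^{n_i}$ with $n_i\ge2$. By (3.2), $m$ is constant and $u_i\wedge u_j=c_l$ up to scalars for $\{i,j,l\}=\{1,2,3\}$. So away from the common points of the three lines, the $u_i$ generate $\mathcal U$ with the single relation (3.3). This is type (1) if the lines are concurrent, and type (2) otherwise.

It remains to treat (3.1) with $\beta$ nontrivial. Then $\deg P=2$, the curve $C$ is a line, and $D=P+C$.

If $P$ is singular, then $\beta=\theta\,d\log x+\theta'\,d\log y$ or $\beta=\theta\,d\log x+d(y/x)$. Triviality on $C$ forces $C$ to pass through $x=y=0$. The connection is birationally a pullback by $(x:y)$, and Lemma 3.5 applies to the components of $P$.

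Near a general point of $f^{-1}(C)=\{\xi=0\}$ we have $\eta=d(\xi^nG)$, with $G$ a unit and $n\ge2$. So $\eta$ vanishes to order $n-1$, while its $dt$-coefficient vanishes to order at least $n$. Hence the $dt$-coefficient of $\omega$ is divisible by $\xi$. As $C$ is reduced in $D$, the lift of $\partial_t$ has no pole there either. This gives type (1).

If $P=\{q=0\}$ is smooth, we are in the multiplicative case with $\beta=\frac\nu2\,d\log q$ and $\nu$ odd. Exchanging $u$ and $w$ if necessary, we have $\nu>0$. Triviality on $C$ means that $q|_C$ is a square. So we may take $q=x^2+ty$ and $C=\{t=0\}$.

Let $n-1\ge1$ be the order of $\eta$ along $f^{-1}(C)$. After scaling, $u\equiv q^{\nu/2}w\bmod t^n$ at the generic point of $C$. In particular $t^n$ divides $u\wedge w$. We have $\omega=m\,uwq\,\eta/t^{n-1}$ for some holomorphic $m$ from $S$, and $\sigma=qt$. So $m$ is constant and $u\wedge w=t^n$.

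The map $(u,w)$ now identifies a twist of $\mathcal U^\vee$ with the sheaf in type (3). Indeed, both are reflexive and they agree off $C$. At the generic point of $C$, one contains the other and both have colength $n$. ∎

**Lemma 3.7.** *A structure without divisorial zeros that is of Padé type, or that comes from a special pencil, has no integrating factor.*

*Proof.* The given first integral $\Phi$ has irreducible general fiber and three nonreduced fibers. If $s$ were an integrating factor, then $\omega/s$ would be the pullback by $\Phi$ of a rational form on $\mathbb P^1$. Since $\omega/s$ has no divisorial zeros, this form has poles at the three special values. Then $s$ has degree at least three on the fibers of $f$, which is impossible. ∎

## 4. Primitive Fano threefolds

### 4.1. Conic bundles with large discriminant

The following threefolds are conic bundles, and $-K_S-\Delta$ is not effective [MM]. We include the imprimitive family 3-3 for later use.

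| Family | $X$ | $\Delta$ | $-K_X$ |
|---|---|---|---|
| 2-2 | double cover of $\mathbb P^1\times\mathbb P^2$ branched in $(2,4)$ | $8h$ | $(1,1)$ |
| 2-6 | $(2,2)$-divisor in $\mathbb P^2\times\mathbb P^2$, or double cover of the flag threefold | $6h$ | $(1,1)$ |
| 3-1 | double cover of $(\mathbb P^1)^3$ branched in $(2,2,2)$ | $(4,4)$ | $(1,1,1)$ |
| 3-3 | $(1,1,2)$-divisor in $\mathbb P^1\times\mathbb P^1\times\mathbb P^2$ | $4h$ | $(1,1,1)$ |
| 2-8 | double cover of $\operatorname{Bl}_p\mathbb P^3$ with anticanonical branch divisor | $6h$ | $E+2h$ |
| 2-18 | double cover of $\mathbb P^1\times\mathbb P^2$ branched in $(2,2)$ | $4h$ | $(1,2)$ |
| 3-2 | divisor of class $2L+(2,3)$ in $\mathbb P(\mathcal O\oplus\mathcal O(-1,-1)^2)$ | $(2,5)$ | $L+(2,1)$ |

Here $E$ is the pullback of the exceptional divisor and $L$ is the tautological class. By Lemma 2.2, $\operatorname{Pois}(X)$ is the union of the sets $\operatorname{Vert}(M)$.

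In the first four rows, each class $-K_X-f^*M$ is negative on a covering family of curves contracted by another projection. So $\operatorname{Pois}(X)$ is empty.

For 2-8 and 2-18, only $M=2h$ occurs, and $h^0(-K_X-2h)$ is $1$ and $2$ respectively. This gives $\mathbb P^2$ and $\mathbb P^2\times\mathbb P^1$. For 3-2 we have $f_*\mathcal O(-K_X)=\mathcal O(2,1)\oplus\mathcal O(1,0)^2$. So only $M=(2,0)$ occurs, and we get $\mathbb P^1$.

### 4.2. Bundles over the plane

For $k=0,1,2$, let $X_k$ be the bundle with $\mathcal U=\mathcal O\oplus\mathcal O(-k)$. Its fiber coordinates are $e\in H^0(H_0)$ and $z\in H^0(H_k)$, where $H_a=H+ah$. These are the families 2-34, 2-35 and 2-36.

For $k=-1,-2$, let $X_k=\{\sum y_iq_i(x)=0\}\subset\mathbb P^2\times\mathbb P^2$. Here the $q_i$ are three forms of degree $-k$ with no common zero, and $\mathcal U=\mathcal O^3/\mathcal O(k)$. These are the families 2-32 and 2-24.

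In all five cases $-K_X=2H+(k+3)h$. Linear forms of classes $H_a,H_b$ have a determinant of degree $a+b-k$. An irreducible member of $|H_a|$ requires $a=0$ or $a\ge\max(k,0)$.

**Proposition 4.1.** *Among these threefolds, Fermat type occurs only on $\sum y_ix_i^2=0$, where it gives a single point. Padé type occurs exactly for $k=-1,1,2$, where it gives a single orbit of $\operatorname{Aut}^0(X_k)$, of dimension $6$, $10$ and $13$ respectively.*

*Proof.* For Fermat type, the module $H^1_*(\mathcal U^\vee)$ is a shift of $\mathbb C[x_1,x_2,x_3]/(x_i^{n_i})$. For our bundles it is zero or $\mathbb C[x_1,x_2,x_3]/(q_i)$. So $k=-2$ and the net of conics is spanned by three squares. These squares are unique and $\mathcal U$ is simple, so $\omega$ is unique. It exists by (3.2).

For Padé type, let $w\in H^0(H_a)$. Then $n=2a+\nu-k$. Put
$$d=n-\tfrac{\nu+1}2=2a-k+\tfrac{\nu-1}2.$$
The space $M_j=H^0(\mathcal U^\vee(j-a))$ consists of the pairs of forms $(U,W)$ of degrees $(j+\nu,j)$ with $U\equiv q^{\nu/2}W\bmod t^n$. We claim:

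(a) if a pair in $M_j$ has $W\ne0$, then $j\ge d$;

(b) if $d\ge0$, then $M_d$ contains $d+1$ pairs with independent $W$.

The congruence is homogeneous for the weight $\deg_t-\deg_y$. Pairs of negative weight are $y$-power multiples of pairs of weight zero. With $\tau=ty/x^2$, a pair of weight $l$, for $0\le l\le j$, has the form
$$U=t^lx^{j+\nu-l}p_1(\tau),\qquad W=t^lx^{j-l}p_2(\tau).$$
The polynomials $p_1,p_2$ have $N=j-l+\frac{\nu+3}2$ coefficients in total. The congruence reads
$$p_1-(1+\tau)^{\nu/2}p_2=O(\tau^{n-l}).$$
The left side is an arbitrary combination of $N$ powers of $1+\tau$ with distinct exponents. By the Vandermonde determinant, a nonzero solution exists if and only if $n-l\le N-1$, that is, $j\ge d$. For $j=d$ it has $p_2\ne0$, because $N-1>\deg p_1$. This proves (a) and (b).

Let $k\ge0$ and write $w=w_0e+w_1z$. For $k=0$ we may assume $w_1\neq0$. If $w_1\ne0$, then (a) gives $a-k\ge d$. This forces $a=0$, $\nu=1$ and $n=1-k<2$, which is excluded. So $w=e$ and $a=0$, and (a) gives $\nu\le2k+1$. Since $n=\nu-k\ge2$, we get $(k,\nu,n)=(1,3,2)$ or $(2,5,3)$. Both occur: take $u=t^nz+u_0e$, where $u_0$ is the expansion of $q^{\nu/2}$ truncated modulo $t^n$, which is a polynomial.

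For $k<0$, the bundle $\mathcal U^\vee(-k)\cong\mathcal U$ is globally generated. So (a) again gives $a=0$, $\nu=1$ and $n=1-k$. For $k=-2$, claim (b) and the pair $(t^3,0)$ give $\dim M_2\ge4$, whereas $h^0(\mathcal U)=3$. So this case does not occur.

For $k=-1$, write $X=\{\langle x,y\rangle=0\}$ using the bilinear form of $q$, and choose an isotropic vector $c\neq0$. Put $t=\langle c,x\rangle$, $w=\langle c,y\rangle$ and $u=\det(c,x,y)$, in an orthonormal basis. The Gram determinant gives $u^2+q(x)w^2=-t^2q(y)$. So this case occurs.

In each case the flag $(q,t)$ determines $\omega$ up to an automorphism over $\mathbb P^2$. These flags form one orbit of $\mathrm{PGL}_3$, with two-dimensional stabilizer. By Lemma 3.7, no nonzero vertical holomorphic vector field preserves the foliation. So the orbit has dimension $\dim\operatorname{Aut}(X_k)-2$, and $\dim\operatorname{Aut}(X_k)=8,12,15$. ∎

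We write $\operatorname{Exc}_k$ for the closure of this orbit, or for the Fermat point when $k=-2$.

**Linear pullbacks.** Let $k\ge0$. The space $H^0(\mathbb F_k,\Omega^1(2H+(k+3)h))$ has dimension $4+(2+k)+2+(2-k)=10$. The projections $X_k\dashrightarrow\mathbb F_k$ depend on $2+\binom{k+1}2$ parameters, up to automorphisms of the target. A general pullback determines its projection, whose fibers are the horizontal lifts of the lines through the vertex of $D$. So the closure $\operatorname{LP}_k$ of the set of pullbacks is irreducible, of dimension $11$, $12$, $14$ for $k=0,1,2$.

A general member of $\operatorname{LP}_k$ has no integrating factor. To see this, take $\alpha_2=0$ and let $\alpha_1$ have three simple poles with general residues. An abelian connection would have a second invariant section. That section has no poles, since the residues are not integers. So $\alpha_0$ would lie in $(d+\alpha_1)H^0(\mathcal O(k))$, which is a proper subspace of $H^0(\mathcal O(k+1))$.

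Every member of $\operatorname{LP}_k$ has a stabilizer of dimension at least three. This follows by semicontinuity from the substitutions $t\mapsto\lambda t+\ell(x,y)$.

**Logarithmic families.** A logarithmic form with $\sigma\ne0$ has exactly two poles on a general fiber, with opposite residues. By Lemma 2.3, every structure with $\sigma\ne0$ and an integrating factor therefore lies in a family
$$(a,b;\mu_1,\dots,\mu_r):=\operatorname{Log}(H_a,H_b,\mu_1h,\dots,\mu_rh),\qquad a\le b,\quad a+b+\textstyle\sum\mu_i=k+3.$$
Its general member is
$$uw\,m_1\cdots m_r\Big(d\log\frac uw-\sum\theta_i\,d\log m_i\Big),\qquad\sum\theta_i\mu_i=b-a,$$
with distinct irreducible factors.

There are two kinds of inclusions. First, $(a,b;b-a)\subset(b,b;\varnothing)$, by merging $w$ and $m_1$. Second, for $k\ge1$ we have $(k,k;\mu)\subset(0,k;\mu,k)$, because every pencil in $|H_k|$ has a member divisible by $e$. The remaining families are listed below, with their dimensions as subscripts.

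| $k$ | Families |
|---|---|
| $-2$ | $(0,0;1)_4$ |
| $-1$ | $(0,0;2)_7$, $(0,0;1,1)_9$, $(1,1;\varnothing)_{12}$ |
| $0$ | $(0,0;3)_9$, $(0,0;2,1)_{10}$, $(0,0;1,1,1)_{10}$, $(0,1;2)_{11}$, $(0,1;1,1)_{11}$, $(0,2;1)_{13}$, $(1,1;1)_{10}$ |
| $1$ | $(0,1;3)_{12}$, $(0,1;2,1)_{11}$, $(0,1;1,1,1)_{11}$, $(0,2;1,1)_{13}$, $(0,3;1)_{16}$, $(1,1;1,1)_{11}$, $(2,2;\varnothing)_{14}$ |
| $2$ | $(0,2;3)_{15}$, $(0,2;2,1)_{14}$, $(0,2;1,1,1)_{14}$, $(0,3;2)_{17}$, $(0,3;1,1)_{17}$, $(0,4;1)_{21}$ |

**Lemma 4.2.** *The dimensions are as stated, and no family in a row is contained in another.*

*Proof.* There are three cases.

Suppose some $\theta_i$ is generically not an integer. Then the monodromy is nontrivial and the residues are pairwise distinct, so Lemma 2.4 applies. The dimension is $\dim|H_a|+\dim|H_b|+\sum\dim|\mu_ih|+r-1$.

For $(0,k+2;1)$ with $k\ge0$, the form depends only on the pencil $\langle u,wm_1^{k+2}\rangle$, so this count drops by one. The family has the largest dimension in its row.

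In the remaining cases $a=b$ and $r\le1$. The family is parametrized by the pencil $\langle u,w\rangle$ and by $m_1$, where $m_1=1$ if $r=0$. The reducible members of $|H_a|$ have codimension at least two. Indeed, there are none for $a=0$, and they form sets of dimensions $4$, $3$, $5$ in $\mathbb P^7,\mathbb P^5,\mathbb P^8$ for $(k,a)=(-1,1),(0,1),(1,2)$. So every integrating factor of a general member is $m_1u'u''$ with $u',u''\in|H_a|$ irreducible. It has no factorization of any other listed type. ∎

**Vertical families.** For $k=-2$ there are none, since $2H-h$ is negative on the fibers of the other projection. For $k\ge-1$ we have $\operatorname{Vert}(jh)$ for $2\le j\le k+3$.

For $k\geq0$, a general member of $\operatorname{Vert}(3h)$ is the product of two linear forms and a logarithmic form on the plane. So $\operatorname{Vert}(3h)\subset(0,k;1,1,1)$. For $k=2$ we likewise have $\operatorname{Vert}(2h)\subset(0,3;1,1)$, and also $\operatorname{Vert}(4h)\subset\operatorname{Vert}(5h)$. The following remain:

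- $\operatorname{Vert}(2h)$ for $k=-1,0,1$, of dimension $7$, $10$, $11$;
- $\operatorname{Vert}((k+3)h)$ for $k=1,2$, of dimension $14$, $23$.

**Theorem 4.3.** *The irreducible components of $\operatorname{Pois}(X_k)$ are the logarithmic families in the table, the vertical families just listed, and $\operatorname{LP}_k$ and $\operatorname{Exc}_k$ when these are defined.*

*Proof.* These closed irreducible sets cover $\operatorname{Pois}(X_k)$, by Theorem 1.3 and the discussion above. We check that none is contained in another.

A logarithmic family is not contained in a vertical one, since $\sigma\ne0$. It is not contained in $\operatorname{Exc}_k$, by dimension. It is not contained in $\operatorname{LP}_k$, because its general cubic $(u\wedge w)\prod m_i$ is not a cone. Lemma 4.2 excludes the other inclusions.

The general members of $\operatorname{LP}_k$ and $\operatorname{Exc}_k$ have $\sigma\ne0$ and no integrating factor. Also $\operatorname{Exc}_k\not\subset\operatorname{LP}_k$ because $qt$ is not a cone, and $\operatorname{LP}_k\not\subset\operatorname{Exc}_k$ by dimension.

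A general member of $\operatorname{Vert}(2h)$ is $g\,(x\,dy-y\,dx)$, with $g$ irreducible of degree two on the fibers. It lies in no other vertical family. For an integrating factor $s$, the ratio $gx^2/s$ is a function of $y/x$. So $g$ divides $s$, which excludes the families in the table. The set $\operatorname{Exc}_k$ has smaller dimension.

To exclude $\operatorname{LP}_k$, note that the stabilizer of this member is one-dimensional. For $k=0$ it is the stabilizer in $\mathrm{PGL}_2$ of a general binary quadric. For $k=1$ it is the stabilizer in $\mathrm{PO}_4$ of a general point and a general line through it.

Finally, $\operatorname{Vert}((k+3)h)$ has larger dimension than the other nonlogarithmic families. A general plane foliation of degree at least two has no invariant algebraic curve [Jou], so it is not defined by a closed rational form. Hence this family lies in no logarithmic one. ∎

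### 4.3. Bundles over the quadric

Let $X$ have $\mathcal U=\mathcal O\oplus\mathcal O(-k,-k)$, with $k=0$ for 3-27 and $k=1$ for 3-31. The fiber coordinates are again $e$ and $z$. An irreducible member of $|H_A|$ requires $A=0$ or $A\ge(k,k)$.

**Proposition 4.4.** *No Poisson structure on 3-27 comes from a special pencil. On 3-31, those that do form one orbit of dimension $9$, and they have no divisorial zeros.*

*Proof.* Let the pencil have class $H_A$ with $A=(A_1,A_2)$. In (3.3), choose a component $C_i$ of $c_i$ with multiplicity $n_i\ge2$. Since $C_1+C_2+C_3\le D$, there are two cases up to symmetry.

*The curves $C_1,C_2$ have class $(1,0)$ and $C_3$ has class $(0,1)$.* By (3.2), $n_1+n_2=2A_1-k$. Say $n_1\ge n_2$. Since $A_1\ge n_1$, we get $A_1=n_1$. So the coefficients of $u_1$ are constant along $C_3$. By (3.3) they vanish at $C_2\cap C_3$. Hence $u_1$ vanishes over $C_3$, which contradicts its irreducibility.

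*The curves $C_i$ have classes $(1,0),(0,1),(1,1)$, with equations $x,y,\delta$.* Then $2A=(n_1+n_3+k,\ n_2+n_3+k)$. The classes of $u_1,u_2,u_3$ give $A_i-n_i\ge k$ and $A_i\ge n_3$ for $i=1,2$. With $n=n_3$, this forces $n_1=n_2=n-k$ and $A=(n,n)$.

Thus $u_3\in H^0(H_0)$ is nowhere zero as a section of $\mathcal U$. By (3.3), $\delta^n\in(x^{n-k},y^{n-k})$ locally at $x=y=0$. So $\delta$ passes through this point. Its linear part involves both $x$ and $y$, since $\delta$ is irreducible. Hence every monomial $x^iy^{n-i}$ lies in the ideal. As $n-k\ge2$, this happens only for $k=1$ and $n=3$.

This case occurs. With coordinates $(x:x')$ and $(y:y')$ and $\delta=xy'+x'y$, put
$$u_1=y'^2(xy'+3x'y)\,e+y^2z,\qquad u_2=x'^2(3xy'+x'y)\,e-x^2z.$$
Then $x^2u_1+y^2u_2=\delta^3e$.

In (3.2) the factor $m$ is constant. Away from the triple point of $D$, the $u_i$ generate $\mathcal U$ with the single relation (3.3). So $D$ determines $\omega$ up to a bundle automorphism. Such divisors $D$ form one orbit of $\mathrm{PGL}_2^2$, with two-dimensional stabilizer. As in Proposition 4.1, the orbit of $\omega$ has dimension $11-2=9$. ∎

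**Theorem 4.5.** *The space $\operatorname{Pois}((\mathbb P^1)^3)$ has eight components. Up to permuting the classes $h_1,h_2,h_3$ of the three factors, they are:*

- *$\operatorname{Log}(h_1+h_2+h_3,\ h_1+h_2+h_3)$, of dimension $12$;*
- *$\operatorname{Log}(h_1+h_2,\ h_1+h_2,\ h_3,\ h_3)$, of dimension $9$ (three components);*
- *$\operatorname{Log}(h_1,h_1,h_2,h_2,h_3,h_3)$, of dimension $8$;*
- *$\operatorname{Log}(2h_1+2h_2,\ h_3,\ h_3)$, of dimension $8$ (three components).*

*Proof.* Every $\omega$ has $\sigma\ne0$ for one of the three projections. So it has an integrating factor, by Propositions 3.6 and 4.4.

Take a logarithmic form $s\eta$ and group the factors of $s$ by residue. On a general line in each direction, $\eta$ is zero or has two poles with opposite residues. Hence
$$\eta=\sum_j\lambda_j\,d\log(u_j/w_j),\qquad s=s_0\prod_j u_jw_j.$$
Here $u_j,w_j$ are multilinear in a block of variables, the blocks are disjoint, and $s_0$ has degree two in each remaining variable. If only one variable remains, $s_0$ factors and can be treated as another block. This gives the list.

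The first family has the largest dimension. Lemma 2.4 applies to the next two types. For the last type, every integrating factor of a general member has an irreducible factor of class $2h_1+2h_2$, which rules out the other families. ∎

For 3-31 we write $ij$ for the class $(i,j)$, and $[B;M_1,\dots,M_r]=\operatorname{Log}(H_0,H_B,M_1,\dots,M_r)$.

**Theorem 4.6.** *For the threefold 3-31, $\operatorname{Pois}(X)$ has ten components. With dimensions as subscripts, they are the orbit closure of Proposition 4.4, the families*
$$[11;22]_{12},\quad[11;11,11]_{11},\quad[11;10,10,01,01]_{10},\quad[22;11]_{14},\quad\operatorname{Vert}(33)_{15},$$
*and the families $[21;10,01,01]_{11}$ and $\operatorname{Vert}(20)_{10}$ together with their mirror images.*

*Proof.* As in Section 4.2, we list the decompositions $A+B+\sum M_i=(3,3)$ into classes with irreducible members, with $B-A$ in the span of the $M_i$. Up to symmetry, those that are not in the statement are as follows.

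- $[11;21,01]$ and $[11;11,10,01]$. Merging factors with equal residues puts them in $[11;22]$ and $[11;11,11]$.
- $[21;11,01]$ and $[22;10,01]$. Merging puts both in $[22;11]$.
- Those with $A=B=(1,1)$. All $\theta_i$ vanish and the pencil has a member divisible by $e$, so they lie in $[11;11,11]$.

Among the vertical families, $\operatorname{Vert}(22)\subset[11;10,10,01,01]$, and $\operatorname{Vert}(32)$ and $\operatorname{Vert}(23)$ lie in $\operatorname{Vert}(33)$. So the ten sets cover $\operatorname{Pois}(X)$, by Lemma 2.2 and Proposition 3.6. Their dimensions are computed as in Section 4.2.

The family $[22;11]$ is the largest logarithmic one, and Lemma 2.4 applies to the others. None of them is vertical, and the orbit closure has smaller dimension than every other set in the list. The orbit has $\sigma\ne0$ and no integrating factor, by Lemma 3.7. The family $\operatorname{Vert}(33)$ is the largest of all.

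A general member of $\operatorname{Vert}(20)$ is $eu\,f^*\xi$ with $u\in|H_{13}|$ irreducible. It is not divisible by $e^2$, so it is not in $\operatorname{Vert}(33)$. Its integrating factors are all divisible by $u$, and no listed logarithmic family has $B\ge(1,3)$. ∎

Section 4.1 and Theorems 4.3, 4.5 and 4.6 together prove Theorem 1.2.

## 5. Imprimitive Fano threefolds

### 5.1. Obstructions

We use the following form of [LPT13, Theorem 9.1], which for $\mathbb P^3$ rests on [CLN].

- The components of $\operatorname{Pois}(\mathbb P^3)$ are $\operatorname{Log}(1,3)$, $\operatorname{Log}(2,2)$, $\operatorname{Log}(1,1,2)$, $\operatorname{Log}(1,1,1,1)$, the linear pullbacks from $\mathbb P^2$, and one orbit closure $\operatorname{Aff}$.
- For the smooth quadric $Q\subset\mathbb P^4$, they are $\operatorname{Log}(1,2)$, $\operatorname{Log}(1,1,1)$, and one orbit closure $\operatorname{Aff}$.

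In both cases the general member of $\operatorname{Aff}$ is defined by an action of the two-dimensional affine group.

**Proposition 5.1.** *Let $C\subset Y$ be a smooth irreducible curve on which a Poisson structure $\omega$ vanishes. Assume that $Y=\mathbb P^3$ and $C$ lies on no quadric, or that $Y=Q$ and $C$ lies in no hyperplane. Then $C$ is rational. If $C\subset Q$ is a rational normal quartic, then $Q$ is invariant under $\operatorname{Aut}(C)$.*

*Proof.* Since $H^0(Y,\Omega^1(1))=0$, the divisorial zeros of $\omega$ lie on a quadric, respectively in a hyperplane. So $C$ is an irreducible component of the zero set.

Every member of $\operatorname{Log}(2,2)$ comes from a pencil of quadrics, because the Grassmannian of pencils is compact. The first integral of the pencil is constant or undefined along $C$. So $C$ lies on a quadric, which is excluded.

Similarly, every member of $\operatorname{Log}(1,d)$ is $\ell\,dg-d\,g\,d\ell$, because the pairs $([\ell],[g\bmod\ell^d])$ form a projective bundle. Then $d(g/\ell^d)$ vanishes along $C$. After adding a multiple of $\ell^d$ to $g$, the surface $g=0$ is singular along $C$. On $\mathbb P^3$, the partial derivatives of the cubic $g$ are then quadrics containing $C$. On $Q$, each point of $C$ is a singular point of a quadric in the pencil spanned by $g$ and $Q$. This pencil has finitely many singular members, so $C$ lies in a proper linear subspace. Both conclusions are excluded.

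In each remaining component the general member has a stabilizer of positive dimension. For $\operatorname{Log}(1,1,2)$ and $\operatorname{Log}(1,1,1)$, it contains the group $\mathrm{SO}_2$ that fixes the quadric and the linear forms. By semicontinuity, a nontrivial connected linear group fixes $[\omega]$ and hence preserves $C$. It acts faithfully on $C$, since $C$ is nondegenerate. So $C$ is rational.

Now let $C\subset Q$ be a rational normal quartic. A member of $\operatorname{Log}(1,1,1)$ is fixed by a nonzero element of $\mathfrak{so}_5$ of rank at most two, since this condition is closed. But a nonzero trace-free matrix that preserves $C$ comes from $\mathfrak{sl}_2$ acting on $\operatorname{Sym}^4\mathbb C^2$, and so has rank four.

Therefore $\omega\in\operatorname{Aff}$, and its stabilizer contains a Borel subgroup of $\operatorname{Aut}(C)$. The quadrics through $C$ form the representation $\operatorname{Sym}^4\mathbb C^2\oplus\mathbb C$. The highest weight vector of the first summand is a quadric of rank three. So $Q$ is the invariant quadric. ∎

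*Proof of Theorem 1.1(1) and (2).* The families 2-2, 2-6, 3-1 and 3-3 were treated in Section 4.1.

The families 2-4, 2-9 and 2-12 are blow-ups of $\mathbb P^3$ along curves cut out by cubics, of degree and genus $(9,10)$, $(7,5)$ and $(6,3)$. These curves lie on no quadric, since otherwise they would be contained in a complete intersection of degree $6$ and genus $4$.

The families 2-7, 2-13 and 2-17 are blow-ups of $Q$ along an intersection of two quadrics, and along curves of degree and genus $(6,2)$ and $(5,1)$. These curves are nondegenerate; for the last two, no smooth curve on a quadric surface has these invariants. Lemma 2.1 and Proposition 5.1 now give (1).

The family 2-21 consists of the blow-ups of $Q$ along a rational normal quartic. By Proposition 5.1, only the invariant quadric can occur. On that quadric $\mathrm{PGL}_2$ has an open orbit, and the wedge product of a basis of a Borel subalgebra is a Poisson structure that vanishes on the quartic. This proves (2). ∎

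### 5.2. Constructions

Let $p,p'\in H^0(Y,F)$ be independent, and let $0\ne g\in H^0(Y,-K_Y-2F)$. Then
$$g\,(p\,dp'-p'\,dp)\tag{5.1}$$
is a Poisson structure. It vanishes on $Z=\{g=0\}$ and on the base locus $\Gamma$ of the pencil. By Lemma 2.1, it lifts to the blow-up of any disjoint smooth curves contained in $Z\cup\Gamma$.

*Proof of Theorem 1.1(3).* The primitive families are covered by Theorem 1.2. On a toric threefold, the wedge product of two independent torus vector fields is Poisson. This covers 2-33, 3-25, 3-26, 3-28, 3-29, 3-30, 4-9 to 4-12, 5-2 and 5-3.

Formula (5.1) applies directly on $X$ in the following cases.

- For $\mathbb P^1$ times a del Pezzo surface, take $F$ from $\mathbb P^1$.
- For 3-8, a divisor in $\mathbb F_1\times\mathbb P^2$, take $F$ from the ruling of $\mathbb F_1$.
- For 3-17, a $(1,1,1)$-divisor in $\mathbb P^1\times\mathbb P^1\times\mathbb P^2$, take $F=(0,0,1)$.
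- For 3-19, the quadric blown up at two points, take for $F$ the hyperplanes through both points.

Every other family is a blow-up of a threefold $Y$ in the table below. The properties of the centers are read from the descriptions in [MM] and [IP, §12].

| $Y$ | $F$ | Centers | Families |
|---|---|---|---|
| index two, Picard number one | $-K_Y/2$ | a curve in $\Gamma$ | 2-1, 2-3, 2-5, 2-10, 2-11, 2-14, 2-16, 2-19, 2-20, 2-22, 2-26 |
| 2-32, 2-35, 3-27 | $-K_Y/2$ | $\Gamma$ | 3-7, 3-11, 4-1 |
| $\mathbb P^3$ | $\mathcal O(1)$ | a curve on a quadric $Z$, and possibly a line $\Gamma$ | 2-15, 2-25, 2-27, 2-28, 2-30, 3-6, 3-12, 3-18 |
| $Q$ | $\mathcal O(1)$ | a curve in a hyperplane section $Z$, and possibly a line or conic in $\Gamma$ | 2-23, 2-29, 2-31, 3-10, 3-15, 3-20 |
| 2-18 | $h$ | a fiber $\Gamma$ | 3-4 |
| $\mathbb P^1\times\mathbb P^2$ | $(1,0)$ | curves lying over a conic | 3-5, 3-21, 3-22, 4-5 |
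| 2-32 | $(1,0)$ | curves lying over a conic in the second plane | 3-13, 3-24, 4-7 |
| 2-35 | $h$ | a curve whose image in $\mathbb P^3$ lies on a quadric | 3-14, 3-16, 3-23 |
| 2-36 | $h$ | a curve in the section $z=0$ | 3-9 |
| 3-31 | $(1,0)$ | a curve in the section $z=0$ | 4-2 |
| $(\mathbb P^1)^3$ | $(0,0,1)$ | a curve on a $(1,1,0)$-divisor, after permuting factors | 4-3, 4-6, 4-8, 4-13 |
| 3-19 | as above | the conic through the two points, in $\Gamma$ | 4-4 |
| 2-29, with exceptional divisor $E$ | $\mathcal O(1)-E$ | three fibers of $E\subset Z$ | 5-1 |

In each row, the pencil and the divisor $Z\in|-K_Y-2F|$ can be chosen so that $Z\cup\Gamma$ contains the centers. This completes the proof. ∎
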